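\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}

\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}
\title{Severi inequalities and the slopes of the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the geography of varieties of maximal Albanese dimension.

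The Severi inequality says that such a variety, of dimension $n$, satisfies $\vol(K_X)\ge 2\,n!\,\chi(K_X)$. It is attained by double covers of abelian varieties. We study the problem of finding the sharp inequality when $X$ is instead a subvariety of an abelian variety.

The first two results bound $\chi(K_X)$, and the sections of an arbitrary line bundle, in terms of the Harder--Narasimhan slopes of the normal bundle. The third result solves the problem for smooth subvarieties with given slopes, in every dimension and codimension. As a consequence, for a semistable normal bundle the optimal constant tends to $2^n\,n!$ as the codimension grows. For singular subvarieties our solution is only partial; see \S\ref{classical}.

We keep the following notation. The ground field is $\CC$ unless another one is specified, $A$ is an abelian variety of dimension $q$ with Lie algebra $\fg$, and $X$ is a smooth projective variety of dimension $n\ge1$. We are given a morphism $a:X\to A$ which is generically finite onto its image, and we put $c=q-n$.

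\subsection{Bound for varieties of general type}

After blowing up $X$, we assume that the Gauss map of $a$ is a morphism. Thus there is an exact sequence of vector bundles
$$
0\longrightarrow \CT\longrightarrow \fg\otimes\CO_X\longrightarrow \CN\longrightarrow 0
$$
such that $da$ maps $T_X$ to $\CT$, isomorphically over a dense open set. We call $\CN$ the \emph{normal bundle} of $a$. It has rank $c$, and
$$
K_X=\det\CN+R,
$$
where $R$ is the effective divisor defined by $\det T_X\to\det\CT$. If $a$ is an embedding, then $\CN$ is the usual normal bundle and $R=0$.

Let $H$ be a nef and big $\QQ$-divisor. The \emph{polygon} of $\CN$ with respect to $H$ is the least concave function on $[0,c]$ whose value at $\mathrm{rank}(G)$ is at least $c_1(G)\cdot H^{n-1}$ for every subsheaf $G\subset\CN$. Its increments
$$
\mu_1(H)\ge\cdots\ge\mu_c(H)
$$
are the \emph{slopes} of $\CN$. They are non-negative, with sum $c_1(\CN)\cdot H^{n-1}$. For ample $H$ they are the Harder--Narasimhan slopes, repeated according to the ranks.

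Suppose that $X$ is of general type. It has a minimal model by \cite{BCHM}, and we may assume that $X$ dominates this model. Let $P$ be the pull-back of its canonical divisor, so that $K_X\cdot P^{n-1}=P^n=\vol(K_X)$. Define
$$
\nu_i=\frac{\mu_i(P)}{P^n},\qquad \rho=\frac{R\cdot P^{n-1}}{P^n}.
$$
These numbers are non-negative and $\rho+\nu_1+\cdots+\nu_c=1$.

\begin{thma}
Let $X$ be of general type, with $a:X\to A$ as above. Then
$$
\chi(K_X)\le\frac{\vol(K_X)}{n!}\int_{[0,1]^c}\Big(\rho+\sum_{i=1}^c\nu_iu_i\Big)^n du.
$$
In particular,
$$
\vol(K_X)\ge 2^n\,n!\,\exp\Big(-n\rho-\frac{n^2}{6}\sum_{i=1}^c\nu_i^2\Big)\,\chi(K_X).
$$
\end{thma}

So the ratio $\vol(K_X)/\chi(K_X)$ can be noticeably smaller than $2^n\,n!$ for only two reasons. Either $R$ carries a definite fraction of the canonical degree, or the largest slope of $\CN$ does.

\subsection{Bound for arbitrary line bundles}

We deduce Theorem A from an estimate which holds for every linear series. For a line bundle $L$ on $X$, its \emph{continuous rank} is
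$$
h^0_a(L)=\min_{\eta\in\Pic^0(A)}h^0(X,L\otimes a^*\eta).
$$
We write $x_+=\max\{x,0\}$.

\begin{thmb}
Let $L$ be a line bundle and $H$ a nef and big $\QQ$-divisor on $X$. Then
$$
h^0_a(L)\le\frac{1}{n!\,(H^n)^{n-1}}\int_{[0,1]^c}\Big(L\cdot H^{n-1}-\sum_{i=1}^c\mu_i(H)\,u_i\Big)_+^n du.
$$
\end{thmb}

No positivity of $L$ is assumed. If $L$ is nef and big, we may take $H=L$ and discard the slopes. What remains is Barja's inequality $L^n\ge n!\,h^0_a(L)$ from \cite{Ba}.

\subsection{Sharp bound for smooth subvarieties}

Let $X\subset A$ be a smooth subvariety of general type. Then $K_X=\det\CN$ is nef, so $P=K_X$ and $\rho=0$. In this case the bounds are optimal.

\begin{thmc}
Let $X\subset A$ be a smooth subvariety of general type. For every integer $m\ge1$,
$$
\chi(mK_X)\le\frac{K_X^n}{n!}\int_{[0,1]^c}\Big(m-1+\sum_{i=1}^c\nu_iu_i\Big)^n du.
$$
Equality holds for all $m$ if $X$ is a complete intersection of numerically proportional ample divisors. Every sequence $\nu_1\ge\cdots\ge\nu_c$ of positive rational numbers with sum $1$ occurs in this way.
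\end{thmc}

For $m\ge2$ the left-hand side is the $m$-th plurigenus. The next statement is the semistable case of $m=1$. Let $S(\cdot,\cdot)$ denote the Stirling numbers of the second kind, and put
$$
\sigma(n,c)=\frac{c^n\,(n+c)!}{c!\,S(n+c,c)}.
$$

\begin{cord}
Let $X\subset A$ be a smooth subvariety of general type whose normal bundle is semistable with respect to $K_X$. Then
$$
K_X^n\ge\sigma(n,c)\,\chi(K_X).
$$
The constant is optimal for all $n$ and $c$, and
$$
2^n\,n!\,e^{-n^2/(6c)}\le\sigma(n,c)\le 2^n\,n!.
$$
The semistability is automatic if $X$ generates $A$ and $K_X$ generates the group of divisors modulo numerical equivalence.
\end{cord}

For fourfolds, the constant is $120$ in codimension one and $5760/31$ in codimension two, and it tends to $384$. The constant in the Severi inequality is $48$.

It is useful to compare Theorem C with Bogomolov's inequality \cite{Bo}. If $x_1,\dots,x_c$ are the Chern roots of $\CN$, then Riemann--Roch gives
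\begin{equation}\label{rr}
\chi(mK_X)=\frac1{n!}\int_{[0,1]^c}\Big((m-1)K_X+\sum_{i=1}^c u_ix_i\Big)^n du.
\end{equation}
The theorem says that this Chern number does not decrease when each $x_i$ is replaced by $\nu_iK_X$. For $n=2$ and $n=3$, the only quantities in \eqref{rr} are $K_X^n$ and $K_X^{n-2}\cdot\sum x_i^2$. In these dimensions Theorem C also follows from Bogomolov's inequality and the Hodge index theorem. For $n\ge4$, higher Chern classes appear and that argument no longer applies.

\subsection{Classical Severi inequalities}\label{classical}

For minimal surfaces of maximal Albanese dimension, the inequality $K^2\ge4\chi$ was proved by Manetti \cite{Ma} when $K$ is ample, and by Pardini \cite{Pa} in general. Barja \cite{Ba} and Zhang \cite{Zh1} extended it to all dimensions.

When $a$ is birational onto its image and $n\ge2$, Barja, Pardini and Stoppino \cite{BPS} improved the constant $2\,n!$ to $\frac52\,n!$. For surfaces with birational Albanese map, Du and Ling \cite{DL} recently proved $K^2\ge6\chi+2q-6$, confirming a conjecture of Reid. We know of no earlier inequality with a constant of the order $2^n\,n!$ in the setting of Corollary D. Stirling numbers occur in a similar way in the local inequalities of Kerner and N\'emethi \cite{KN}.

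The natural extension of Reid's conjecture asks whether
$$
\vol(K_X)\ge(n+1)!\,\chi(K_X)
$$
whenever $a$ is birational onto its image. \emph{We do not settle this question in general.} Theorem A gives the inequality when its integral is at most $1/(n+1)$. By convexity this is so if $\rho=0$. By the second inequality of the theorem, it is also enough that
$$
\rho+\frac{n\nu_1}{6}\le\log2-\frac{\log(n+1)}{n},
$$
a condition which allows ramification and contracted divisors. We do not claim that Theorem A is sharp for $\rho>0$. When $\rho$ is close to $1$ it is weaker than the Severi inequality.

\subsection{Idea of proof}

The main work is the proof of Theorem B. We reduce modulo a large prime $p$, and pull back by the Frobenius isogeny of $A$. This produces a scheme $X^\sharp$, non-reduced when $c>0$, together with a space $V$ of sections satisfying
$$
\dim V\ge p^q\,h^0_a(L).
$$

The invariant vector fields of $A$ act on $V$. We filter $V$ by the order of the first derivative which does not vanish on $X$. Tangential derivatives contribute nothing to the leading term, and neither do $p$-th powers of derivations. So the graded pieces consist of sections of $L^{\otimes p}$ twisted by the duals of the truncated symmetric powers of $\CN$.

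On a cover of a general complete intersection curve, these bundles are filtered by $p^c$ line bundles indexed by $\alpha\in\{0,\dots,p-1\}^c$. Their degrees are controlled by the slopes of $\CN$. Adding up the contributions gives a Riemann sum, and the theorem follows as $p\to\infty$.

Several ingredients are borrowed. Pulling back by isogenies of growing degree is Pardini's idea \cite{Pa}, although her isogenies are \'etale. Reduction modulo $p$ was used for slope inequalities by Zhang \cite{Zh2}. Our filtration is modelled on the canonical filtration associated with Frobenius, as in Sun \cite{Su}. The restriction to curves is the method of Le Potier and Simpson; see \cite[\S3.3]{HL}. Counts of Frobenius coefficients have also been applied to Durfee's inequality, the local counterpart of our problem; see the account in \cite{GY}.

In \S\ref{bundles} we collect the facts needed about vector bundles. In \S\ref{key} we construct the filtration. Theorem B is proved in \S\ref{proofB}, and the other statements in \S\ref{proofA}.

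\section{Some results on vector bundles}\label{bundles}

All curves in this section are smooth, projective and connected. If $g:C'\to C$ is a finite morphism of degree $e$ and $M$ is a line bundle on $C'$, the \emph{normalized degree} of $M$ is $\deg(M)/e$. It is unchanged by pulling back to a further cover.

\subsection{Counting sections}

The first two lemmas hold over any algebraically closed field.

\begin{lemma}\label{slice}
Let $H$ be a very ample divisor on $X$. Let
$$
X=X_n\supset X_{n-1}\supset\cdots\supset X_1=C
$$
be smooth varieties with $X_{i-1}\in|H|_{X_i}|$. For any vector bundle $E$ on $X$,
$$
h^0(X,E)\le\sum_{\beta\in\ZZ_{\ge0}^{n-1}}h^0\big(C,E(-|\beta|H)|_C\big),
$$
where $|\beta|$ is the sum of the coordinates of $\beta$.
\end{lemma}

\begin{proof}
There is nothing to prove if $n=1$. For $n\ge2$, the restriction sequence gives
$$
h^0(X,E(-tH))-h^0(X,E(-(t+1)H))\le h^0(X_{n-1},E(-tH)).
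$$
Sum over $t\ge0$, using $h^0(X,E(-tH))=0$ for large $t$. Then apply induction on $n$.
\end{proof}

\begin{lemma}\label{cover}
Let $g:C'\to C$ be a finite morphism of curves of degree $e$. Let $M$ be a line bundle on $C'$ with an injection $\CO_C^{\oplus e}\to g_*M$, and put $b=(\deg M+1)/e$. Let $E$ be a vector bundle on $C$ such that $g^*E$ is filtered by line bundles of normalized degrees $d_1,\dots,d_r$. Then
$$
h^0(C,E)\le\sum_{i=1}^r(d_i+b)_+.
$$
\end{lemma}

\begin{proof}
By the projection formula, $e\,h^0(C,E)\le h^0(C',g^*E\otimes M)$. A line bundle of degree $d$ has at most $(d+1)_+$ independent sections. Apply this to the quotients of the filtration.
\end{proof}

Such an $M$ always exists: take the pull-back of a sufficiently ample line bundle on $C$.

\subsection{Flags and slopes}

We return to the complex numbers.

\begin{lemma}\label{flag}
Let $G$ be a vector bundle of rank $r$ on a curve $C$, with Harder--Narasimhan slopes $\mu_1\ge\cdots\ge\mu_r$. For every $\delta>0$, there is a finite morphism of curves $g:C'\to C$ and a full flag of subbundles of $g^*G$ whose $i$-th quotient has normalized degree at least $\mu_i-\delta$.
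\end{lemma}

\begin{proof}
We may treat the Harder--Narasimhan quotients separately and pass to a common cover. So assume that $G$ is semistable of slope $\mu$ and rank $r\ge2$.

Let $\mathbb P\to C$ be the bundle of lines in $G$, with fibre class $f$ and tautological subbundle $\CO(-1)$. Put $\xi=c_1(\CO(1))+\mu f$. Then $\xi^r=0$, and $\xi$ is nef by Miyaoka's criterion \cite[Proposition 6.4.11]{La}. Thus $\xi+\epsilon f$ is ample for every rational $\epsilon>0$. Choose $\epsilon\le\delta/(r-1)$.

Let $\Gamma$ be a general intersection of $r-1$ very ample divisors of class $m(\xi+\epsilon f)$. It is a curve of degree $m^{r-1}$ over $C$. The line subbundle $\CO(-1)|_\Gamma$ of the pull-back of $G$ has normalized degree $\mu-(r-1)\epsilon$.

These curves sweep out a dense open subset of $\mathbb P$. Hence we can choose $\Gamma_1,\dots,\Gamma_r$ passing respectively through $r$ linearly independent points of one fibre. Let $C'$ be the normalization of a component of $\Gamma_1\times_C\cdots\times_C\Gamma_r$ containing this $r$-tuple of points. It dominates $C$, because the fibre product is flat over $C$.

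We obtain generically independent line subbundles $G_1,\dots,G_r$ of $g^*G$, each of normalized degree at least $\mu-\delta$. The saturations of the sums $G_1+\cdots+G_i$ form a full flag. Its $i$-th quotient receives a non-zero map from $G_i$, which proves the lemma.
\end{proof}

The next lemma will allow us to pass from ample to nef polarizations. For $x\in\RR$ and $\mu\in\RR^c$, denote
$$
\Phi(x,\mu)=\int_{[0,1]^c}\Big(x-\sum_{i=1}^c\mu_iu_i\Big)_+^n du.
$$
This function is continuous. It is convex and symmetric in $\mu$.

\begin{lemma}\label{limit}
Let $H$ be a nef and big $\QQ$-divisor and $H'$ an ample divisor on $X$. The slopes $\mu_i(H)$ are non-negative, with sum $c_1(\CN)\cdot H^{n-1}$. Put $H_t=H+tH'$ for rational $t>0$. If $x_t\to x$ as $t\to0$, then
$$
\limsup_{t\to0}\Phi(x_t,\mu(H_t))\le\Phi(x,\mu(H)).
$$
\end{lemma}

\begin{proof}
Let $G\subset\CN$ be a subsheaf. Since $\CN/G$ is globally generated, $c_1(\CN)-c_1(G)$ is the class of an effective divisor $D$. In particular, $c_1(G)\cdot H^{n-1}\le c_1(\CN)\cdot H^{n-1}$. So the polygon attains its maximum $c_1(\CN)\cdot H^{n-1}$ at $c$, which gives the first assertion.

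We also have $D\cdot H_t^{n-1}\ge D\cdot H^{n-1}$, and therefore
$$
c_1(G)\cdot H_t^{n-1}\le c_1(G)\cdot H^{n-1}+c_1(\CN)\cdot(H_t^{n-1}-H^{n-1}).
$$
The last term is independent of $G$ and tends to $0$. The vectors $\mu(H_t)$ are bounded. Any limit point $\mu'$ of them satisfies
$$
\mu'_1+\cdots+\mu'_i\le\mu_1(H)+\cdots+\mu_i(H)
$$
for all $i$, with equality for $i=c$. In other words, $\mu'$ is majorized by $\mu(H)$, so it is a convex combination of permutations of $\mu(H)$. It follows that $\Phi(x,\mu')\le\Phi(x,\mu(H))$.
\end{proof}

\section{The key filtration}\label{key}

In this section the ground field $k$ is algebraically closed of characteristic $p>0$. We consider a smooth projective variety $X$ and a morphism $a:X\to A$ to an abelian variety of dimension $q$. We assume given an exact sequence of vector bundles
$$
0\longrightarrow \CT\longrightarrow \fg\otimes\CO_X\longrightarrow \CN\longrightarrow 0
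$$
such that $\CT=da(T_X)$ over a dense open set.

\subsection{Notations and preliminary results}

\subsubsection*{Truncated symmetric powers}

For a vector bundle $G$ of rank $r$, let
$$
\mathrm T(G)=\bigoplus_j\mathrm T^j(G)
$$
be the quotient of $\Sym(G)$ by the ideal generated by the $p$-th powers of the local sections of $G$. If $\xi_1,\dots,\xi_r$ is a local basis, this ideal is generated by $\xi_1^p,\dots,\xi_r^p$. So $\mathrm T(G)$ is locally free, with basis $\xi^\alpha$ for $\alpha\in\{0,\dots,p-1\}^r$, and its formation commutes with pull-back.

Suppose that $G$ has a full flag with quotients $M_1,\dots,M_r$. Order the monomials in an adapted basis lexicographically. A change of adapted basis is then triangular on them. Hence $\mathrm T(G)$ is filtered by the line bundles
\begin{equation}\label{monomials}
M_1^{\otimes\alpha_1}\otimes\cdots\otimes M_r^{\otimes\alpha_r},\qquad \alpha\in\{0,\dots,p-1\}^r.
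\end{equation}

\subsubsection*{Direct images under isogenies}

We make no assumption on the $p$-rank of $A$. The following lemma replaces the decomposition into characters which is available for isogenies of degree prime to $p$.

\begin{lemma}\label{isogeny}
Let $\varphi:A\to A'$ be an isogeny of degree $N$. Let $a':X'\to A'$ be a morphism from a projective variety, and $L'$ a line bundle on $X'$. Then
$$
h^0(X',L'\otimes a'^*\varphi_*\CO_A)\ge N\,h^0_{a'}(L').
$$
\end{lemma}

\begin{proof}
Let $B=\Pic^0(A')$, and let $\mathcal P$ be the Poincar\'e bundle on $A'\times B$. Let $Z\subset B$ be the kernel of the dual isogeny, a finite scheme of length $N$. The Fourier--Mukai transform exchanges direct image by an isogeny with inverse image by its dual \cite[(3.4)]{Mu}. This gives
$$
\varphi_*\CO_A\simeq \mathrm{pr}_{1*}(\mathcal P|_{A'\times Z}).
$$

We deform $Z$ to a reduced scheme. Since $Z$ is a fibre of an isogeny, at each point $z\in Z$ we can write
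$$
\widehat\CO_{B,z}=k[[x_1,\dots,x_q]],\qquad \CO_{Z,z}=k[[x]]/(g_1,\dots,g_q).
$$
Put $D=k[[t,s_1,\dots,s_q]]$, and consider the $D$-algebra
$$
D_z=D[[x]]/(g_i+tx_i-s_i:\ 1\le i\le q)\simeq k[[t,x]].
$$
Its closed fibre is $\CO_{Z,z}$, so it is finite over $D$. It is flat, as both rings are regular of dimension $q+1$. Its generic fibre is \'etale, because $\det(\partial g_i/\partial x_j+t\delta_{ij})$ is non-zero in $k[[t,x]]$.

Let $\mathcal Z=\coprod_z\Spec(D_z)$, with its natural morphism to $B$. Pull $\mathcal P$ back to $A'\times\mathcal Z$ and push it forward to $A'\times\Spec(D)$. The result is a vector bundle with closed fibre $\varphi_*\CO_A$. Its geometric generic fibre is a direct sum of $N$ algebraically trivial line bundles.

The continuous rank is the value of $h^0$ at the generic point of $B$, so it is unchanged by extending the ground field. The lemma now follows from the semicontinuity of $h^0$.
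\end{proof}

\subsection{The key inequality}

\begin{theorem}\label{frob}
For every line bundle $L$ on $X$,
$$
p^q\,h^0_a(L)\le h^0\big(X,L^{\otimes p}\otimes\mathrm T(\CN)^\vee\big).
$$
\end{theorem}

\subsection{Construction of the filtration}

We prove Theorem \ref{frob} in four steps.

\subsubsection*{Step 1}

Let $X',A',a',L'$ be the base changes of $X,A,a,L$ by the Frobenius automorphism of $k$. Then $h^0_{a'}(L')=h^0_a(L)$. Let $F_X:X\to X'$ and $F_A:A\to A'$ be the relative Frobenius morphisms. Define
$$
X^\sharp=X'\times_{A'}A,\qquad \iota=(F_X,a):X\longrightarrow X^\sharp.
$$
Let $L^\sharp$ be the pull-back of $L'$ to $X^\sharp$, so that $\iota^*L^\sharp=L^{\otimes p}$. Put
$$
V=H^0(X^\sharp,L^\sharp)=H^0(X',L'\otimes a'^*F_{A*}\CO_A).
$$
The isogeny $F_A$ has degree $p^q$. By Lemma \ref{isogeny},
\begin{equation}\label{lower}
\dim V\ge p^q\,h^0_a(L).
\end{equation}

\subsubsection*{Step 2}

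View $\fg$ as the space of invariant derivations of $\CO_A$. They commute with one another, and $\partial^p\in\fg$ for every $\partial\in\fg$. They are linear over $\CO_{A'}$, so they act on $L^\sharp$ and on $V$. Define
$$
V_j=\{s\in V:\ \iota^*(\partial_1\cdots\partial_i s)=0\ \text{ for all }0\le i<j\text{ and }\partial_1,\dots,\partial_i\in\fg\}.
$$
This is a decreasing filtration with $V_0=V$. We claim that $V_j=0$ for large $j$.

Choose an open set $U\subset A$ meeting $a(X)$, with \'etale coordinates $z_1,\dots,z_q$. Over $U$, the monomials $z^\gamma$ with $0\le\gamma_i<p$ form a basis of $\CO_A$ over $\CO_{A'}$. Let $s\in V$ be non-zero. It is a section of a vector bundle on the integral scheme $X'$, so it is non-zero at the generic point. There we write
$$
s=\ell\sum_\gamma h_\gamma\otimes z^\gamma,
$$
where $\ell$ is a frame of $L'$ and $h_\gamma\in k(X')$.

Choose $\gamma$ with $h_\gamma\ne0$ and $|\gamma|$ maximal. Then
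$$
\iota^*\big((\partial/\partial z)^\gamma s\big)=\gamma!\,F_X^*(h_\gamma\ell)\ne0.
$$
The operator $(\partial/\partial z)^\gamma$ is an $\CO_U$-linear combination of products of at most $|\gamma|$ elements of $\fg$. Hence $s\notin V_{|\gamma|+1}$. Since $|\gamma|\le q(p-1)$, the claim follows.

\subsubsection*{Step 3}

For $s\in V_j$, define an $\CO_X$-linear map
$$
\tau_j(s):\Sym^j(\fg)\otimes\CO_X\longrightarrow L^{\otimes p},\qquad
\partial_1\cdots\partial_j\longmapsto\iota^*(\partial_1\cdots\partial_js).
$$
It is zero exactly when $s\in V_{j+1}$. We show that it factors through $\mathrm T^j(\CN)$.

First let $j\ge p$, $\partial\in\fg$ and $Q\in\Sym^{j-p}(\fg)$. The operator $\partial^pQ$ is a sum of products of $j-p+1<j$ elements of $\fg$. Thus $\tau_j(s)(\partial^pQ)=0$.

Next let $j\ge1$ and $Q\in\Sym^{j-1}(\fg)$, and let $\theta$ be a local vector field on $X$. Write $da(\theta)=\sum_l w_l\partial_l$ with $w_l\in\CO_X$ and $\partial_l\in\fg$. For a local function $h\otimes f$ on $X^\sharp$, we have $\iota^*(h\otimes f)=F_X^*h\cdot a^*f$ and $\theta(F_X^*h)=0$. By the chain rule, every local function $v$ on $X^\sharp$ therefore satisfies
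$$
\theta(\iota^*v)=\sum_l w_l\,\iota^*(\partial_lv).
$$
Apply this to the function $v$ defined by $Qs=v\ell$, where $\ell$ is a local frame of $L'$. Since $s\in V_j$, we have $\iota^*v=0$. We conclude that
$$
\tau_j(s)\big(da(\theta)\cdot Q\big)=0.
$$
So $\tau_j(s)$ vanishes on $\CT\cdot\Sym^{j-1}(\fg)$ over a dense open set. It vanishes there over all of $X$, because $L^{\otimes p}$ is torsion-free.

The kernel of $\Sym(\fg)\otimes\CO_X\to\mathrm T(\CN)$ is generated by $\CT$ and the $p$-th powers of the elements of $\fg$. This gives the factorization.

\subsubsection*{Step 4}

By Step 3, there are injections
$$
V_j/V_{j+1}\hookrightarrow H^0\big(X,L^{\otimes p}\otimes\mathrm T^j(\CN)^\vee\big).
$$
By Step 2, the dimensions on the left add up to $\dim V$. Together with \eqref{lower}, this proves Theorem \ref{frob}. \qed

\section{Proof of Theorem B}\label{proofB}

We work over $\CC$ again. In the notation of \S\ref{bundles}, the inequality to be proved is
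\begin{equation}\label{goal}
h^0_a(L)\le\frac{\Phi(L\cdot H^{n-1},\mu(H))}{n!\,(H^n)^{n-1}}.
\end{equation}
By Lemma \ref{limit}, it is enough to treat ample $H$. The right-hand side does not change when $H$ is replaced by a positive multiple.

\subsection{Choice of a curve}

The theorem of Mehta and Ramanathan \cite{MR} says that a torsion-free $H$-semistable sheaf restricts to a semistable bundle on a general complete intersection curve cut out by a sufficiently large multiple of $H$. Apply it to the Harder--Narasimhan quotients of $\CN$.

After replacing $H$ by a multiple, we obtain a chain $X_n\supset\cdots\supset X_1=C$ as in Lemma \ref{slice}, such that $\CN|_C$ has Harder--Narasimhan slopes $\mu_i=\mu_i(H)$. Denote
$$
d=\deg(H|_C)=H^n,\qquad x=\deg(L|_C)=L\cdot H^{n-1}.
$$

Fix $\delta>0$. By Lemma \ref{flag}, choose a cover $g:C'\to C$ and a full flag of $g^*(\CN|_C)$ whose quotients $M_i$ have normalized degrees at least $\mu_i-\delta$. Choose $M$ and $b$ as in Lemma \ref{cover}. All these choices are made before choosing a prime.

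\subsection{Reduction modulo $p$}

Spread the data out over a finitely generated subring $\Lambda\subset\CC$. After localizing $\Lambda$, every geometric fibre has the following properties:
\begin{itemize}
\item The varieties $X_i$ and $C'$ are smooth and connected, $H$ is very ample, and $A$ is an abelian variety.
\item The sequence defining $\CN$ is exact, and $\CT=da(T_X)$ over a dense open set.
\item The flag is a flag of subbundles, and $\CO_C^{\oplus e}\to g_*M$ is injective.
\item All degrees are the same as over $\CC$.
\end{itemize}
We do not need any semistability in positive characteristic.

The function $\eta\mapsto h^0(L\otimes a^*\eta)$ is upper semicontinuous on the dual abelian scheme over $\Lambda$. This scheme is irreducible, and the generic value is the continuous rank over $\CC$. Hence the continuous rank on each fibre is at least $h^0_a(L)$.

Take a geometric fibre of characteristic $p$. Such fibres exist for all large $p$. By Theorem \ref{frob} and Lemma \ref{slice},
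$$
p^q\,h^0_a(L)\le\sum_{\beta\in\ZZ_{\ge0}^{n-1}}h^0\big(C,L^{\otimes p}(-|\beta|H)\otimes\mathrm T(\CN)^\vee\big).
$$
By \eqref{monomials}, the pull-back to $C'$ of the bundle on the right is filtered by line bundles indexed by $\alpha\in\{0,\dots,p-1\}^c$. Their normalized degrees are at most
$$
px-d|\beta|-\sum_{i=1}^c\alpha_i(\mu_i-\delta).
$$
Lemma \ref{cover} and the equality $q=c+n$ now give
\begin{equation}\label{sum}
h^0_a(L)\le\frac1{p^{c+n-1}}\sum_{\alpha,\beta}
\Big(x-d\,\frac{|\beta|}p-\sum_{i=1}^c\frac{\alpha_i}p(\mu_i-\delta)+\frac bp\Big)_+.
\end{equation}

\subsection{Passage to the limit}

The constant $b$ does not depend on $p$. The non-zero terms of \eqref{sum} have $\beta/p$ in a fixed bounded set. Letting $p\to\infty$, we obtain
$$
h^0_a(L)\le\int_{[0,1]^c}\int_{\RR_{\ge0}^{n-1}}
\Big(x-\sum_{i=1}^c(\mu_i-\delta)u_i-d|y|\Big)_+dy\,du.
$$
For any real number $w$,
$$
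\int_{\RR_{\ge0}^{n-1}}(w-d|y|)_+\,dy=\frac{w_+^n}{n!\,d^{\,n-1}}.
$$
Substitute this and let $\delta\to0$. We get \eqref{goal}, and Theorem B is proved. \qed

\section{Proofs of Theorems A and C}\label{proofA}

\subsection{Varieties of general type}

The generic vanishing theorem of Green and Lazarsfeld \cite{GL} states that, on a smooth projective variety of maximal Albanese dimension, $H^i(K_X\otimes\eta)=0$ for all $i>0$ and general $\eta\in\Pic^0(X)$. By semicontinuity,
$$
0\le\chi(K_X)\le h^0_a(K_X).
$$
Apply Theorem B with $L=K_X$ and $H=P$. Since $K_X\cdot P^{n-1}=P^n=\vol(K_X)$, it gives
$$
\chi(K_X)\le\frac{\vol(K_X)}{n!}\int_{[0,1]^c}\Big(1-\sum_i\nu_iu_i\Big)^n du.
$$
The substitution $u_i\mapsto1-u_i$ yields the first inequality of Theorem A.

For the second, put $w=\rho+\sum_i\nu_iu_i$. Then
$$
2w-1=\rho+\sum_i\nu_i(2u_i-1),\qquad (2w)^n\le e^{n(2w-1)}.
$$
We have $\int_0^1e^{t(2u-1)}du=\sinh(t)/t\le e^{t^2/6}$. Therefore
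\begin{equation}\label{exp}
\int_{[0,1]^c}w^n\,du\le2^{-n}\exp\Big(n\rho+\frac{n^2}6\sum_i\nu_i^2\Big).
\end{equation}
This completes the proof of Theorem A.

\subsection{Smooth subvarieties}

Let $X\subset A$ be smooth and of general type. The case $m=1$ of the inequality in Theorem C is Theorem A. For $m\ge2$, Kawamata--Viehweg vanishing gives $h^0_a(mK_X)=\chi(mK_X)$. Apply Theorem B with $L=mK_X$ and $H=K_X$, and substitute $u_i\mapsto1-u_i$.

To check the equality statement, we first prove \eqref{rr}. The normal sequence gives $\mathrm{td}(X)=\mathrm{td}(\CN)^{-1}$ and $K_X=\sum_ix_i$. Hence
$$
e^{mK_X}\,\mathrm{td}(X)=e^{(m-1)K_X}\prod_{i=1}^c\frac{e^{x_i}-1}{x_i}
=\int_{[0,1]^c}e^{(m-1)K_X+\sum_iu_ix_i}\,du.
$$
The part of degree $n$ is \eqref{rr}.

Now let $X$ be a smooth complete intersection of divisors $D_i\equiv d_i\Theta$, where $\Theta$ is ample and $d_1\ge\cdots\ge d_c>0$. Then $\CN=\bigoplus_i\CO_X(D_i)$, so
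$$
\nu_i=\frac{d_i}{d_1+\cdots+d_c},\qquad x_i\equiv\nu_iK_X.
$$
Thus \eqref{rr} is the asserted equality. By Bertini's theorem, any positive integers $d_i$ occur when $\Theta$ is very ample. Theorem C is proved.

\subsection{Application to semistable normal bundles}

If $\CN$ is semistable, then $\nu_i=1/c$ for all $i$. We have the identities
$$
\int_{[0,1]^c}e^{t(u_1+\cdots+u_c)}du=\frac{(e^t-1)^c}{t^c}
=c!\sum_{j\ge0}S(j+c,c)\frac{t^j}{(j+c)!}.
$$
Comparing the coefficients of $t^n$ gives
$$
\frac1{n!}\int_{[0,1]^c}\Big(\frac{u_1+\cdots+u_c}c\Big)^n du=\frac1{\sigma(n,c)}.
$$
So the inequality of Corollary D follows from Theorem C. It is an equality for complete intersections with $d_1=\cdots=d_c$. The lower bound for $\sigma(n,c)$ is \eqref{exp}, and the upper bound is Jensen's inequality.

Finally, suppose that $X$ generates $A$ and that every divisor on $X$ is numerically an integer multiple of $K_X$. Let $Q$ be a torsion-free quotient of $\CN$ of rank $r$, with $0<r<c$. It is globally generated, so $\det Q\equiv jK_X$ for an integer $j\ge0$.

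If $j=0$, then $r$ general sections define a map $\CO_X^{\oplus r}\to Q$ which is an isomorphism in codimension one. Then $Q^{\vee\vee}$ is trivial, and there is a non-zero map $\CN\to\CO_X$. Such a map is a non-zero invariant $1$-form on $A$ whose pull-back to $X$ vanishes. This is impossible since $X$ generates $A$.

Hence $j\ge1$, and the slope of $Q$ is at least $K_X^n/r>K_X^n/c$. So $\CN$ is stable, and Corollary D is proved.

\begin{thebibliography}{BCHM}

\bibitem[Ba]{Ba} M. \'A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).

\bibitem[BPS]{BPS} M. \'A. Barja, R. Pardini and L. Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

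\bibitem[Bo]{Bo} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979).

\bibitem[DL]{DL} J. Du and S. Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[GY]{GY} \emph{The generalized Yau geometric conjecture in higher dimensions}, preprint, arXiv:2612.21717.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KN]{KN} D. Kerner and A. N\'emethi, \emph{The `corrected Durfee's inequality' for homogeneous complete intersections}, arXiv:1111.1411.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

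\bibitem[Ma]{Ma} M. Manetti, \emph{Surfaces of Albanese general type and the Severi conjecture}, Math. Nachr. 261/262 (2003).

\bibitem[MR]{MR} V. Mehta and A. Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. 258 (1982).

\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Pa]{Pa} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).

\bibitem[Su]{Su} X. Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. 173 (2008).

\bibitem[Zh1]{Zh1} T. Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014).

\bibitem[Zh2]{Zh2} T. Zhang, \emph{Slope inequality for families of curves over surfaces}, Math. Ann. 371 (2018).

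\end{thebibliography}

\end{document}
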